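\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\tin}{\mathsf{tree}\textnormal{-}\alpha}
\newcommand{\ibn}{\mathsf{ibn}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[The optimal bound on tree-independence number of $P_5$-free graphs]
{The optimal bound on tree-independence number of $P_5$-free graphs with no large bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blažej, Gollin, Hons, Masařík, Milanič, Rzążewski, Suchý, and Wesolek showed that, for $\ell\ge2$, the largest tree-independence number of a $\{P_5,K_{\ell,\ell}\}$-free graph lies between $2\ell-2$ and $4\ell-4$. We prove that it is exactly $2\ell-2$. More generally, $\{P_5,K_{s,t}\}$-free graphs have tree-independence number at most $s+t-2$ whenever $s+t\ge3$, and a corresponding decomposition can be found in polynomial time. We also determine all graphs $H$ for which $\{H,K_{\ell,\ell}\}$-free graphs have tree-independence number $O(\ell)$. In particular, such a bound holds for $H=P_r$ if and only if $r\le7$.
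\end{abstract}

\maketitle

\section{Introduction}

A tree-decomposition can be useful even if its bags are large, as long as they contain no large independent sets. This idea is captured by the \emph{tree-independence number} $\tin(G)$, defined by Yolov~\cite{Yolov} and independently by Dallard, Milanič, and Štorgel~\cite{DMS}. The simplest certificate that this parameter is large is an induced biclique. Indeed, let $\ibn(G)$ denote the \emph{induced biclique number} of $G$, the largest $\ell$ for which $G$ has an induced $K_{\ell,\ell}$. Then $\ibn(G)\le\tin(G)$~\cite{DMS}. We are interested in how far apart the two parameters can be once an induced subgraph is forbidden.

\begin{question}\label{q:main}
Given a graph $H$, how large can the tree-independence number of an $\{H,K_{\ell,\ell}\}$-free graph be, as a function of $\ell$?
\end{question}

Here and throughout, ``free'' refers to induced subgraphs. We write $P_r$ for the path on $r$ vertices, $+$ for disjoint union, and $qH$ for $q$ disjoint copies of $H$. A \emph{linear forest} is a disjoint union of paths.

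The answer to Question~\ref{q:main} can be finite for all $\ell$ only if $H$ is a linear forest. Dallard, Krnc, Kwon, Milanič, Munaro, Štorgel, and Wiederrecht~\cite{DKKMMSW} conjectured the converse and proved it for $H=P_4$. Chudnovsky, Codsi, Gollin, Milanič, and Sivashankar~\cite{CCGMS} bounded the tree-independence number of $\{P_6,K_{2,\ell}\}$-free graphs. Hajebi and Spirkl~\cite{HS} proved the full conjecture, by Ramsey-type arguments whose bounds are at least exponential in $\ell$ (see the discussion in~\cite{BGH}). For $H=qP_2$, a polynomial bound follows from a result of Niu and Wang~\cite{NW} on induced matching treewidth.

The work closest to ours is that of Blažej, Gollin, Hons, Masařík, Milanič, Rzążewski, Suchý, and Wesolek~\cite{BGH}. They proved that $\{P_5,K_{\ell,\ell}\}$-free graphs have tree-independence number at most $4\ell-4$ for $\ell\ge2$. They also showed that replacing each vertex of a $5$-cycle with $\ell-1$ pairwise nonadjacent twins gives a graph in this class with tree-independence number $2\ell-2$.

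\para{Our results}
Our main theorem closes this gap. Its proof also applies to unbalanced bicliques.

\begin{theorem}\label{thm:main}
Let $s,t$ be positive integers with $s+t\ge3$. Every $\{P_5,K_{s,t}\}$-free graph has tree-independence number at most $s+t-2$. In particular, for every $\ell\ge2$, the maximum tree-independence number of a $\{P_5,K_{\ell,\ell}\}$-free graph is exactly $2\ell-2$.
\end{theorem}

Thus $\ibn(G)\le\tin(G)\le2\,\ibn(G)$ for every $P_5$-free graph $G$ with an edge, and both inequalities are sharp for every value of $\ibn(G)$. The bound $s+t-2$ is also attained when $s=1$, by $K_{t-1,t-1}$. We do not know whether it is attained when $1<s<t$.

The proof in~\cite{BGH} inserts vertices one at a time and repairs the decomposition after each insertion. We instead construct a single elimination ordering. It starts with a maximum independent set $I$ and lists the other vertices by their number of neighbors in $I$. The difficulty lies in ordering vertices that have the same neighbors in $I$. We express the requirements on these vertices as a digraph, and show by double counting that a directed cycle would force an induced $K_{s,t}$. The proof yields polynomial-time $2$-approximations of both $\tin$ and $\ibn$ in $P_5$-free graphs, improving the factor $4$ from~\cite{BGH}; see Section~\ref{sec:alg}.

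Our second result identifies exactly which graphs can replace $P_5$ if we only ask for a bound linear in $\ell$.

\begin{theorem}\label{thm:linear}
The following are equivalent for a graph $H$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a constant $c$ such that, for all $\ell\ge1$, every $\{H,K_{\ell,\ell}\}$-free graph has tree-independence number at most $c\ell$.
\item $H$ is an induced subgraph of $P_7$, of $2P_3+P_1$, or of $P_3+qP_1$ for some $q$.
\end{enumerate}
\end{theorem}

So a linear bound holds for $P_6$-free and $P_7$-free graphs, and fails for $P_8$-free graphs. The main step is to find two large independent sets with many edges between them in any $P_r$-free graph of large tree-independence number. A theorem of Scott, Seymour, and Spirkl~\cite{SSS} then supplies the biclique. We do not estimate the resulting constant $c$.

\section{Preliminaries}

Graphs are finite and simple. For $X\subseteq V(G)$, we let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and put $N[X]=X\cup N(X)$. We write $\alpha(X)$ for the largest size of an independent subset of $X$. Components are identified with their vertex sets. Two sets are \emph{complete} to each other if they are disjoint and all edges between them are present. An \emph{anticomponent} of $X$ is a component of the complement of $G[X]$. Distinct anticomponents of $X$ are complete to each other.

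A \emph{tree-decomposition} of $G$ assigns a subset of $V(G)$, called a \emph{bag}, to each node of a tree. Every edge must lie in some bag, and for every vertex, the nodes whose bags contain it must form a nonempty subtree. The \emph{independence number} of the decomposition is the maximum of $\alpha(B)$ over its bags $B$, and $\tin(G)$ is the least independence number of a tree-decomposition of $G$. This parameter does not increase when we pass to an induced subgraph.

We use the standard decomposition associated with an elimination ordering (cf.~\cite{RTL}). Given a linear order $\prec$ on $V(G)$ and a vertex $v$, let $C_v$ be the component of $G[\{u: u\preceq v\}]$ containing $v$, and let
\[
B_v=\{v\}\cup N(C_v).
\]

\begin{lemma}\label{lem:elim}
If $V(G)\ne\emptyset$, then the sets $B_v$ are the bags of a tree-decomposition of $G$. Moreover, $v$ is the first vertex of $B_v$, and any two vertices of $B_v$ are joined by an induced path whose internal vertices $u$ all satisfy $u\preceq v$.
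\end{lemma}

\begin{proof}
Every vertex of $N(C_v)$ comes after $v$, and $G[C_v\cup\{x,y\}]$ is connected for all $x,y\in B_v$. This proves the second sentence.

Define a tree on $V(G)$, rooted at the last vertex, as follows. The parent of a non-root vertex $v$ is the first vertex $p$ of $N(C_v)$ if this set is nonempty, and the root otherwise. In the former case $C_v\subseteq C_p$, so $B_v\setminus\{v\}\subseteq B_p$. Hence, starting at any node whose bag contains a vertex $w$ and moving towards the root, we reach the node $w$ through bags containing $w$. Finally, an edge $uv$ with $u\prec v$ lies in $B_u$.
\end{proof}

\section{The optimal bound for $P_5$-free graphs}\label{sec:P5}

Throughout this section, $G$ is a $P_5$-free graph with at least one vertex, $I$ is a maximum independent set of $G$, and $s,t$ are positive integers with
\[
m:=s+t-1\ge2.
\]
The \emph{trace} of a vertex $v\notin I$ is $\tau(v)=N(v)\cap I$. Traces are nonempty, since $I$ is maximal.

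The first lemma adapts the argument by which Blažej et al.~\cite{BGH} bound $\alpha(N[v])$ for $v\in I$.

\begin{lemma}\label{lem:chain}
If $G-I$ has an independent set $J$ of size $m$ whose vertices have pairwise intersecting traces, then $G$ has an induced $K_{s,t}$.
\end{lemma}

\begin{proof}
The traces of any $x,y\in J$ are comparable under inclusion. Otherwise, taking $a\in\tau(x)\setminus\tau(y)$, $b\in\tau(y)\setminus\tau(x)$, and $c\in\tau(x)\cap\tau(y)$, we get an induced path $a,x,c,y,b$. So we can write $J=\{x_1,\dots,x_m\}$ with $\tau(x_1)\subseteq\dots\subseteq\tau(x_m)$. The set $(I\setminus\tau(x_s))\cup\{x_1,\dots,x_s\}$ is independent, so $|\tau(x_s)|\ge s$ by the choice of $I$. The independent set $\tau(x_s)$ is complete to the $t$ vertices $x_s,\dots,x_m$.
\end{proof}

The next lemma says that no other independent sets need to be considered.

\begin{lemma}\label{lem:technical}
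If $G$ is $K_{s,t}$-free, then $G$ has a tree-decomposition with the following property: every independent set of size $m$ contained in a bag is disjoint from $I$, and its vertices have pairwise intersecting traces.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:technical}]
By Lemma~\ref{lem:chain}, no bag of this decomposition contains an independent set of size $m$. Hence $\tin(G)\le m-1=s+t-2$. For $s=t=\ell$, equality holds for the blown-up $5$-cycle from~\cite{BGH}.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:technical}}
We first study vertices with a common trace, then define an elimination ordering, and finally analyze its bags.

\para{Vertices with a common trace}
For each set $S\subseteq I$ that occurs as a trace, define
\[
V_S=\{v\notin I:\tau(v)=S\},\qquad F_S=\{v\notin I:\tau(v)\cap S=\emptyset\}.
\]
Let $\cA_S$ be the set of anticomponents of $V_S$. For $u\in V_S\cup F_S$, let $\sigma(u)$ be the set of those $A\in\cA_S$ to which $u$ is complete; the set $S$ will be clear from the context. If $u\in A\in\cA_S$, then $\sigma(u)=\cA_S\setminus\{A\}$.

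\begin{claim}\label{cl:sigma}
The following hold for every trace $S$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $u\in F_S$ has a neighbor in $A\in\cA_S$, then $A\in\sigma(u)$.
\item If $u,v\in V_S\cup F_S$ and the sets $\sigma(u)$ and $\sigma(v)$ are incomparable under inclusion, then $u$ and $v$ are adjacent.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $a\in S$. Suppose that (a) fails. As the complement of $G[A]$ is connected, there are nonadjacent $x,x'\in A$ such that $u$ is adjacent to $x$ but not to $x'$. For any $b\in\tau(u)$, the path $x',a,x,u,b$ is then induced, a contradiction.

For (b), suppose that $u$ and $v$ are nonadjacent. If $u\in A\in\cA_S$, then $A\notin\sigma(v)$, and so $\sigma(v)\subseteq\sigma(u)$. Thus $u\in F_S$, and likewise $v\in F_S$. Take $A\in\sigma(u)\setminus\sigma(v)$ and $A'\in\sigma(v)\setminus\sigma(u)$. Choose $x\in A$ nonadjacent to $v$, choose $x'\in A'$ nonadjacent to $u$, and let $b\in\tau(u)$. If $b$ is nonadjacent to $v$, then $b,u,x,x',v$ is an induced path. Otherwise, $a,x,u,b,v$ is an induced path. Both are impossible.
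\end{proof}

Define a digraph $D_S$ with vertex set $\cA_S$. It has an arc from $A$ to $A'$ if some independent set $J\subseteq V_S\cup F_S$ of size $m$ meets $A$ and is complete to $A'$. We call $J$ a \emph{witness} of the arc. Every vertex $u$ of a witness satisfies
\begin{equation}\label{eq:witness}
A\notin\sigma(u)\qquad\text{and}\qquad A'\in\sigma(u).
\end{equation}

\begin{claim}\label{cl:acyclic}
If $D_S$ has a directed cycle, then $G$ has an induced $K_{s,t}$.
\end{claim}

\begin{proof}
Let $A_1,\dots,A_n$ be a directed cycle, with indices modulo $n$, and let $J_i$ witness the arc from $A_i$ to $A_{i+1}$. By Claim~\ref{cl:sigma}(b), we can write $J_i=\{u_{i,1},\dots,u_{i,m}\}$ so that
\[
\sigma(u_{i,1})\subseteq\dots\subseteq\sigma(u_{i,m}).
\]
Put $\cX_i=\sigma(u_{i,s})$ and $\cY_i=\sigma(u_{i,t})$. Writing $[\,\cdot\,]$ for the indicator of a statement, define
\[
f(i,j)=[A_j\in\cX_i]+[A_i\in\cY_j],\qquad
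g(i,j)=[A_{j+1}\in\cX_i]+[A_{i+1}\in\cY_j].
\]
Shifting $j$ in the first summand and $i$ in the second shows that $\sum_{i,j}f(i,j)=\sum_{i,j}g(i,j)$. By~\eqref{eq:witness}, we have $f(i,i)=0$ and $g(i,i)=2$ for every $i$. Consequently, there are $i\ne j$ with $f(i,j)>g(i,j)$. For this pair, $f(i,j)=2$ or $g(i,j)=0$.

Suppose that $f(i,j)=2$. For each of the $t$ vertices $u\in\{u_{i,s},\dots,u_{i,m}\}$, the set $\sigma(u)$ contains $A_j$, and by~\eqref{eq:witness} it does not contain $A_i$. Similarly, for each of the $s$ vertices $v\in\{u_{j,t},\dots,u_{j,m}\}$, the set $\sigma(v)$ contains $A_i$ but not $A_j$. These two independent sets are therefore disjoint, and by Claim~\ref{cl:sigma}(b) they are complete to each other.

Suppose that $g(i,j)=0$. For each $u\in\{u_{i,1},\dots,u_{i,s}\}$, the set $\sigma(u)$ contains $A_{i+1}$ but not $A_{j+1}$. For each $v\in\{u_{j,1},\dots,u_{j,t}\}$, the set $\sigma(v)$ contains $A_{j+1}$ but not $A_{i+1}$. Again, Claim~\ref{cl:sigma}(b) gives an induced $K_{s,t}$.
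\end{proof}

\para{The elimination ordering}
Since $G$ is $K_{s,t}$-free, all the digraphs $D_S$ are acyclic. This is our only use of that assumption in the proof of the lemma. We can thus choose a linear order $\prec$ on $V(G)$ with the following properties.
\begin{enumerate}[label=(O\arabic*)]
\item The vertices of $I$ precede all other vertices.
\item Each set $V_S$ is an interval of the order, and $V_S$ precedes $V_{S'}$ whenever $|S|<|S'|$.
\item If $D_S$ has an arc from $A$ to $A'$, then all of $A$ precedes all of $A'$.
\end{enumerate}
Property (O2) has the following consequence.
\begin{itemize}
\item[$(\star)$] If $u,w\notin I$ satisfy $u\prec w$ and $\tau(w)\subseteq\tau(u)$, then $u$, $w$, and all vertices between them have the same trace.
\end{itemize}

\begin{claim}\label{cl:path}
Let $x\prec y$ be nonadjacent vertices outside $I$ with disjoint traces. Let $Q$ be an induced $x$--$y$ path whose internal vertices all precede $x$. Then $Q$ has a single internal vertex $c$, and $c\in V_{\tau(x)}$.
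\end{claim}

\begin{proof}
Since $G$ is $P_5$-free, $Q$ has one or two internal vertices. Let $c$ and $d$ be the neighbors on $Q$ of $x$ and $y$, respectively. As $d\prec x\prec y$ and $\tau(x)\ne\tau(y)$, property $(\star)$ gives
\begin{equation}\label{eq:d}
d\in I\qquad\text{or}\qquad\tau(y)\not\subseteq\tau(d).
\end{equation}

Suppose that $c\ne d$. We first show that $c$ has a neighbor $b\in\tau(y)$. If $d\in I$, take $b=d$. Otherwise, take $b\in\tau(y)\setminus\tau(d)$. Then $b$ is adjacent to $c$, since the path $x,c,d,y,b$ cannot be induced. It follows that $c\notin I$ and $\tau(c)\ne\tau(x)$. As $c\prec x$, property $(\star)$ gives a vertex $a\in\tau(x)\setminus\tau(c)$. But now $a,x,c,b,y$ is an induced path, a contradiction.

Hence $c=d$. Since $x$ and $y$ have disjoint traces, $c\notin I$. By~\eqref{eq:d}, there is $b\in\tau(y)\setminus\tau(c)$. A vertex $a\in\tau(x)\setminus\tau(c)$ would give an induced path $a,x,c,y,b$. So $\tau(x)\subseteq\tau(c)$, and equality holds by $(\star)$.
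\end{proof}

\para{Independent sets in the bags}
We show that the decomposition given by Lemma~\ref{lem:elim} for the order $\prec$ has the required property. Let $J\subseteq B_v$ be an independent set of size $m$, and let $x$ be its first vertex. Since $m\ge2$, Lemma~\ref{lem:elim} gives a path from $x$ to another vertex of $J$, and the neighbor of $x$ on this path precedes $x$. By (O1) and the independence of $I$, we get $x\notin I$, and hence $J\cap I=\emptyset$. Put $S=\tau(x)$.

\begin{claim}\label{cl:pair}
If $y\prec z$ are vertices of $J$ with disjoint traces, then $\tau(y)=S$, and $z$ has a neighbor $c\in V_S$ with $c\prec x$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:elim} and Claim~\ref{cl:path}, the vertices $y$ and $z$ have a common neighbor $c\in V_{\tau(y)}$ with $c\preceq v$. We have $c\preceq v\preceq x\preceq y$, so $\tau(y)=S$ by (O2). Also $c\ne x$, because $c$ is adjacent to $z$.
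\end{proof}

Suppose, for a contradiction, that two vertices of $J$ have disjoint traces. By Claim~\ref{cl:pair}, the set $J\cap F_S$ is nonempty. Choose $z\in J\cap F_S$ with $\sigma(z)$ inclusion-minimal.

We claim that $J\subseteq V_S\cup F_S$. Suppose that some $w\in J$ lies in neither set. Then there is $a\in\tau(w)\cap S$. Neither $w$ nor $z$ has trace $S$, so by Claim~\ref{cl:pair} there is also $b\in\tau(w)\cap\tau(z)$. Then $x,a,w,b,z$ is an induced path, which is impossible.

Now apply Claim~\ref{cl:pair} to $x\prec z$, obtaining a neighbor $c\in V_S$ of $z$ with $c\prec x$. Let $A$ and $A'$ be the anticomponents of $V_S$ containing $x$ and $c$, respectively. By Claim~\ref{cl:sigma}(a), we have $A'\in\sigma(z)$. As $z$ is nonadjacent to $x$, it follows that $A\ne A'$. The independent set $J\cap V_S$ contains $x$, so it lies in $A$ and is complete to $A'$. Every $u\in J\cap F_S$ satisfies $\sigma(z)\subseteq\sigma(u)$, by Claim~\ref{cl:sigma}(b) and the choice of $z$. So $J\cap F_S$ is complete to $A'$ as well.

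Thus $J$ witnesses an arc from $A$ to $A'$. By (O3) we get $x\prec c$, a contradiction. This proves Lemma~\ref{lem:technical}, and with it Theorem~\ref{thm:main}.\qed

\section{Forbidden graphs that give a linear bound}\label{sec:linear}

We now turn to Theorem~\ref{thm:linear}. The \emph{bipartite complement} of a graph with a given bipartition is obtained by exchanging edges and non-edges between the two parts. Call a graph a \emph{coforest} if it is bipartite and, for some bipartition, its bipartite complement is a forest. We will show that both conditions of the theorem hold exactly when $H$ is both a linear forest and a coforest.

\subsection{Dense pairs of independent sets}
The upper bound rests on the following statement.

\begin{proposition}\label{prop:dense}
Let $r\ge3$ be an integer, let $\delta=1/(81r^4)$, and let $k\ge1/\delta$ be an integer. Every $P_r$-free graph $G$ with $\tin(G)>7k+1$ has two disjoint independent sets, each of size at most $k$, with at least $\delta k^2$ edges between them.
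\end{proposition}

Its proof uses linear programming duality to obtain a distribution on paths, and then samples from it. This technique was used for related width parameters by Korchemna, Lokshtanov, Saurabh, Surianarayanan, and Xue~\cite{KLSSX}, and for tree-independence number by Chudnovsky, E~S, and Lokshtanov~\cite{CEL}. As in~\cite{CEL}, we begin with a variant of the standard separator argument of Robertson and Seymour. We give a proof with the constants that we need.

\begin{lemma}\label{lem:sep}
Let $k\ge1$ be an integer and let $\tin(G)>7k+1$. Then $G$ has an independent set $W$ of size $6k+1$ such that, for every $X\subseteq V(G)$ with $\alpha(X)\le k$, some component of $G-X$ contains more than $\frac23|W|$ vertices of $W$.
\end{lemma}

\begin{proof}
Suppose that there is no such set. We prove the following by induction on $|C|$: if $G[C]$ is connected and $\alpha(N(C))\le6k$, then $G[N[C]]$ has a tree-decomposition of independence number at most $7k+1$ with $N(C)$ contained in a bag. Applied to the components of $G$, this gives a contradiction.

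If $\alpha(N[C])\le6k$, one bag suffices. Otherwise, by adding vertices of $C$ one at a time, we find a set $Z$ with $N(C)\subsetneq Z\subseteq N[C]$ and $\alpha(Z)=6k+1$. Let $W$ be a maximum independent subset of $Z$. By assumption, there is a set $X$ with $\alpha(X)\le k$ such that each component of $G-X$ contains at most $4k$ vertices of $W$. Put $B=Z\cup(X\cap C)$, so that $\alpha(B)\le7k+1$.

Let $D$ be a component of $G[C\setminus B]$, and let $K$ be the component of $G-X$ containing $D$. Then $|D|<|C|$, and $N(D)$ is contained both in $B$ and in $(Z\cap K)\cup X$. Any independent subset of $Z\cap K$ remains independent when $W\setminus(K\cup X)$ is added to it. By the choice of $W$,
\[
\alpha(Z\cap K)\le|W\cap K|+|W\cap X|\le5k.
\]
Hence $\alpha(N(D))\le6k$, and the induction hypothesis applies to $D$. Create a node with bag $B$ and, for each $D$, join it to a node of the decomposition of $G[N[D]]$ whose bag contains $N(D)$. This is the required decomposition.
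\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Let $W$ be given by Lemma~\ref{lem:sep}. A \emph{routing} $R$ consists of a set $U\subseteq W$ with $|U|>\frac23|W|$ and, for each $(p,q)\in U^2$, an induced $p$--$q$ path $R(p,q)$ in $G$. The path is a single vertex when $p=q$. The \emph{load} of a vertex $v$ is
\[
\lambda_R(v)=\frac{|\{(p,q)\in U^2: v\in R(p,q)\}|}{|W|^2}.
\]
Since $G$ is $P_r$-free, $\sum_v\lambda_R(v)\le r$.

We claim that there is a random pair $(R,S)$, consisting of a routing and an independent set of size at most $k$, such that
\begin{equation}\label{eq:load}
\lambda(v):=\mathbb E\,\lambda_R(v)\le\frac rk\Pr[v\in S]\qquad\text{for all }v\in V(G).
\end{equation}
There are finitely many such pairs. By the minimax theorem, it suffices to find, for each weight function $w\colon V(G)\to\mathbb R_{\ge0}$, one pair with $\sum_v w(v)\lambda_R(v)\le\frac rk w(S)$. Let $S$ have maximum weight among independent sets of size at most $k$, and let $X=\{v: w(v)>w(S)/k\}$. The choice of $S$ implies $\alpha(X)<k$. By the choice of $W$, there is a routing $R$ whose paths all lie in one component of $G-X$. Every vertex with positive load then has weight at most $w(S)/k$, which proves the claim.

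Sample independent copies $R_1,\dots,R_r$ of $R$, with underlying sets $U_1,\dots,U_r$, and put $U_0=U_{r+1}=W$. Given these, choose $p_0,\dots,p_r$ independently, with $p_i$ uniform in $U_i\cap U_{i+1}$. Each of these intersections has size at least $|W|/3$. For $1\le i\le r$, let $Q_i=R_i(p_{i-1},p_i)$.

Say that two paths \emph{touch} if they share a vertex or are joined by an edge. In every outcome, some $Q_i$ and $Q_j$ with $j\ge i+2$ touch. Indeed, the vertices of $Q_1,\dots,Q_r$ induce a connected subgraph. If only consecutive paths touched, then the distance from $Q_1$ to $Q_r$ in this subgraph would be at least $r-1$, giving an induced $P_r$.

Fix $i$ and $j\ge i+2$. Given the routings, the variables $p_{i-1},p_i,p_{j-1},p_j$ are independent, and each takes any given value with probability at most $3/|W|$. So the conditional probability that $u\in Q_i$ and $v\in Q_j$ is at most $81\lambda_{R_i}(u)\lambda_{R_j}(v)$. As $R_i$ and $R_j$ are independent, the unconditional probability is at most $81\lambda(u)\lambda(v)$. Let $S'$ be an independent copy of $S$. The union bound and~\eqref{eq:load} give
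\[
1\le\frac{81r^2}{2}\sum_{v}\sum_{u\in N[v]}\lambda(u)\lambda(v)
\le\frac{81r^4}{2k^2}\,\mathbb E\,\bigl|\{(u,v)\in S\times S': u\in N[v]\}\bigr|.
\]
For some outcome $(S,S')$, there are therefore at least $2\delta k^2$ such pairs $(u,v)$. At most $k\le\delta k^2$ of them have $u=v$. A vertex of $S\cap S'$ has no neighbor in $S\cup S'$, so the remaining pairs are edges between $S\setminus S'$ and $S'\setminus S$. These two sets are as required.
\end{proof}

\subsection{The upper bound}
We use the following result.

\begin{theorem}[Scott, Seymour, and Spirkl {\cite[Theorem 1.7]{SSS}}]\label{thm:SSS}
For every forest $F$ with a bipartition $(X,Y)$ and every $\delta\in(0,1]$, there is $\varepsilon>0$ with the following property. Let $G$ be a graph with bipartition $(A,B)$ and at most $(1-\delta)|A||B|$ edges. Suppose that $G$ has no induced copy of $F$ with $X$ mapped into $A$ and $Y$ into $B$. Then there are $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\varepsilon|A|$, $|B'|\ge\varepsilon|B|$, and no edges between them.
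\end{theorem}

\begin{proposition}\label{prop:upper}
If $H$ is both a linear forest and a coforest, then $\{H,K_{\ell,\ell}\}$-free graphs have tree-independence number at most $c\ell$, where $c$ depends only on $H$.
\end{proposition}

\begin{proof}
Choose $r\ge3$ such that $H$ is an induced subgraph of $P_r$, and let $\delta=1/(81r^4)$. Let $F$ be a forest that is a bipartite complement of $H$, with the corresponding bipartition. Let $\varepsilon\le1$ be given by Theorem~\ref{thm:SSS}, and put $k=\lceil\ell/(\varepsilon\delta)\rceil$.

Suppose that $G$ is $H$-free and $\tin(G)>7k+1$. Then $G$ is $P_r$-free, so we can take independent sets $A,B$ as in Proposition~\ref{prop:dense}. Each has size at least $\delta k$, and at least $\delta|A||B|$ edges join them. The bipartite complement of $G[A\cup B]$ satisfies the hypotheses of Theorem~\ref{thm:SSS}, because $G$ is $H$-free. We obtain subsets of $A$ and $B$, each of size at least $\varepsilon\delta k\ge\ell$, that are complete to each other in $G$. So $G$ has an induced $K_{\ell,\ell}$. As $7k+1\le15\ell/(\varepsilon\delta)$, we can take $c=15/(\varepsilon\delta)$.
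\end{proof}

\subsection{A lower bound}
For graphs that are not coforests, we use the bipartite form of Erdős's random construction of graphs of large girth. It plays the same role in~\cite{SSS}.

\begin{proposition}\label{prop:lower}
Let $H$ be an $h$-vertex graph that is not a coforest, and let $\gamma=1/(h+1)$. For arbitrarily large $\ell$, there is an $\{H,K_{\ell,\ell}\}$-free graph with tree-independence number at least $\ell^{1+\gamma}$.
\end{proposition}

\begin{proof}
Let $n$ be large, $p=n^{\gamma-1}$, and $\ell=\lceil3\ln(2n)/p\rceil$. Take a random bipartite graph with parts of size $2n$, in which each edge is present independently with probability $p$. The expected number of edges is $o(n^2)$. The expected number of cycles of length at most $h$ is at most $h(2np)^h=o(n)$. The expected number of pairs of $\ell$-sets, one in each part, with no edge between them is at most $(2n)^{2\ell}e^{-p\ell^2}\le(2n)^{-\ell}$.

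By Markov's inequality, some outcome has at most $n^2/2$ edges, at most $n$ such cycles, and no such pair. Delete $n$ vertices from each part so as to destroy these cycles, and let $G$ be the bipartite complement of what remains. Then $G$ is $K_{\ell,\ell}$-free. Every $h$ vertices of $G$ induce a coforest, so $G$ is also $H$-free.

Since $G$ has $2n$ vertices and at least $n^2/2$ edges, it has an induced subgraph of minimum degree at least $n/4$. Every tree-decomposition of that subgraph has a bag containing the closed neighborhood of a vertex~\cite[Lemma 2.6]{DMS}. Open neighborhoods in a bipartite graph are independent, so $\tin(G)\ge n/4$. Finally, $\ell^{1+\gamma}=O(n^{1-\gamma^2}\ln^2n)=o(n)$.
\end{proof}

\subsection{The classification}
The graphs that are both forests and coforests were described by Alecu, Atminas, Lozin, and Zamaraev~\cite{AALZ}. We need only the following special case, which has a short proof.

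\begin{lemma}\label{lem:list}
A graph $H$ is both a linear forest and a coforest if and only if it is an induced subgraph of $P_7$, of $2P_3+P_1$, or of $P_3+qP_1$ for some $q$.
\end{lemma}

\begin{proof}
The bipartite complement of $P_7$ is again $P_7$. For $2P_3+P_1$ and $P_3+qP_1$, take the vertices of degree two as one part; the bipartite complement is then a forest. Both properties pass to induced subgraphs.

Conversely, let $H$ be a linear forest whose bipartite complement with respect to $(X,Y)$ is a forest, where $|X|\le|Y|$. If $|X|\le1$, then $H$ is an induced subgraph of some $P_3+qP_1$.

If $|X|=2$, then at most one vertex of $Y$ is isolated, since two would give a $4$-cycle in the bipartite complement. The set $N[X]$ induces either one path on at most five vertices or two paths on at most three vertices each. So $H$ is an induced subgraph of $P_5+P_1$, and hence of $P_7$, or of $2P_3+P_1$.

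Suppose that $|X|\ge3$. Counting the edges of the two forests gives $|X||Y|\le2(|X|+|Y|-1)$, so $|X|=3$ and $|Y|\in\{3,4\}$. If $|Y|=4$, then $H$ has at least six edges and equals $P_7$. If $|Y|=3$, then $H$ has at least four edges and thus at most two components. It is then obtained from $P_7$ by deleting a vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Lemma~\ref{lem:list} and Proposition~\ref{prop:upper}, (ii) implies (i). Now assume (i). Proposition~\ref{prop:lower} shows that $H$ is a coforest. By Lemma~\ref{lem:list}, it remains to recall why $H$ must be a linear forest (see also~\cite{DKKMMSW}).

If $H$ has a cycle, consider walls with every edge subdivided $|V(H)|$ times. If $H$ is a forest with a vertex of degree at least three, then it has an induced $K_{1,3}$, and we consider the line graphs of these subdivided walls. In either case, we obtain $\{H,K_{2,2}\}$-free graphs of maximum degree at most three and unbounded treewidth. Every vertex set $B$ in such a graph satisfies $\alpha(B)\ge|B|/4$. Their tree-independence number is therefore unbounded, contradicting (i).
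\end{proof}

\section{Algorithmic consequences}\label{sec:alg}

Lokshtanov, Vatshelle, and Villanger~\cite{LVV} proved that a maximum independent set of a $P_5$-free graph can be found in polynomial time. With this subroutine, which is also used in~\cite{BGH}, every step of Section~\ref{sec:P5} can be carried out efficiently.

\begin{theorem}\label{thm:alg}
Given a $P_5$-free graph $G$ and positive integers $s,t$ with $s+t\ge3$, one can find in polynomial time either an induced $K_{s,t}$ or a tree-decomposition of $G$ with independence number at most $s+t-2$. The polynomial does not depend on $s$ and $t$.
\end{theorem}

\begin{proof}
Compute $I$, the traces, and the anticomponents of each $V_S$. For distinct $A,A'\in\cA_S$, the digraph $D_S$ has an arc from $A$ to $A'$ exactly when, for some $x\in A$, the set
\[
\{u\in(V_S\cup F_S)\setminus N[x]: u\text{ is complete to }A'\}
\]
contains an independent set of size $m-1$. So all arcs, with witnesses, can be found by $O(|V(G)|^2)$ calls to the subroutine.

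If some $D_S$ has a directed cycle, the proof of Claim~\ref{cl:acyclic} gives an induced $K_{s,t}$. Otherwise, construct the order $\prec$ and compute a maximum independent set in each bag $B_v$. If all these sets have size less than $m$, return the decomposition. If not, the proof of Lemma~\ref{lem:technical} shows that we have found a set satisfying the hypothesis of Lemma~\ref{lem:chain}. The proof of that lemma gives an induced $K_{s,t}$.
\end{proof}

For a $P_5$-free graph $G$ with an edge, run this algorithm with $s=t=\ell$ for $\ell=2,3,\dots$, until it first returns a decomposition. At that point we also hold an induced $K_{\ell-1,\ell-1}$, namely the previous output, or any edge if $\ell=2$. Hence
\[
\ell-1\le\ibn(G)\le\tin(G)\le2\ell-2,
\]
so the biclique and the decomposition are each within a factor of two of optimal.

\begin{thebibliography}{99}

\bibitem{AALZ}
B.~Alecu, A.~Atminas, V.~Lozin, and V.~Zamaraev,
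\emph{Graph classes with linear Ramsey numbers}, arXiv:1910.12109.

\bibitem{BGH}
V.~Blažej, J.~P.~Gollin, T.~Hons, T.~Masařík, M.~Milanič, P.~Rzążewski, O.~Suchý, and A.~Wesolek,
\emph{Tree-independence number of $P_5$-free graphs with no large bicliques}, arXiv:2605.03965. Extended abstract in ESA 2026.

\bibitem{CCGMS}
M.~Chudnovsky, J.~Codsi, J.~P.~Gollin, M.~Milanič, and V.~Sivashankar,
\emph{Tree-independence number and forbidden induced subgraphs: excluding a $6$-vertex path and a $(2,t)$-biclique}, arXiv:2604.01999.

\bibitem{CEL}
M.~Chudnovsky, Ajaykrishnan~E~S, and D.~Lokshtanov,
\emph{(Treewidth, clique)-boundedness and poly-logarithmic tree-independence}, arXiv:2510.15074.

\bibitem{DKKMMSW}
C.~Dallard, M.~Krnc, O.~Kwon, M.~Milanič, A.~Munaro, K.~Štorgel, and S.~Wiederrecht,
\emph{Treewidth versus clique number. IV. Tree-independence number of graphs excluding an induced star}, arXiv:2402.11222.

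\bibitem{DMS}
C.~Dallard, M.~Milanič, and K.~Štorgel,
\emph{Treewidth versus clique number. II. Tree-independence number}, J. Combin. Theory Ser. B 164 (2024), 404--442.

\bibitem{HS}
S.~Hajebi and S.~Spirkl,
\emph{Tree-alpha and excluding finitely many graphs}, arXiv:2605.01223.

\bibitem{KLSSX}
V.~Korchemna, D.~Lokshtanov, S.~Saurabh, V.~Surianarayanan, and J.~Xue,
\emph{Efficient approximation of fractional hypertree width}, Proc. FOCS 2024.

\bibitem{LVV}
D.~Lokshtanov, M.~Vatshelle, and Y.~Villanger,
\emph{Independent set in $P_5$-free graphs in polynomial time}, Proc. SODA 2014, 570--581.

\bibitem{NW}
M.~Niu and X.~Wang,
\emph{Sim-width, induced matching treewidth, and tree-independence number in induced $K_{t,t}$-free graphs}, arXiv:2609.18648.

\bibitem{RTL}
D.~J.~Rose, R.~E.~Tarjan, and G.~S.~Lueker,
\emph{Algorithmic aspects of vertex elimination on graphs}, SIAM J. Comput. 5 (1976), 266--283.

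\bibitem{SSS}
A.~Scott, P.~Seymour, and S.~Spirkl,
\emph{Pure pairs. IV. Trees in bipartite graphs}, J. Combin. Theory Ser. B 161 (2023), 120--146; arXiv:2009.09426.

\bibitem{Yolov}
N.~Yolov,
\emph{Minor-matching hypertree width}, Proc. SODA 2018, 219--233.

\end{thebibliography}

\end{document}
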